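\documentclass[12pt,a4paper,reqno,oneside]{amsproc}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title[Classification of Miura type transformations]{The Boussinesq equation and the classification of Miura type transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Miura type transformation for the Boussinesq equation is obtained, by adjoining potentials, from a homogeneous space of $\mathfrak{sl}_3[\lambda]$ of dimension at most $8$. All spaces of dimension at most $7$ occur, and a criterion is given in dimension $8$. The criterion extends to the spectral problem of any order $N$, where the maximal dimension is $N^2-1$. Four of Pavlov's seven modified Boussinesq equations are not equivalent to systems of nonlinear Schr\"odinger type.
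\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Pavlov} the logarithmic derivative of an eigenfunction of the Boussinesq spectral problem was expanded in a Taylor series in the spectral parameter. Three coefficients led to the modified, twice modified and thrice modified Boussinesq equations (MB, TwMB, ThrMB). Four more systems (MB$_1$, MB$_2$, MB$_3$, ThrMB$_2$) came from the conjugate problem and from the factorization of the Lax operator. That paper left open how to find all differential substitutions, how to introduce parameters, and whether the seven systems can be brought to the form classified in \cite{MSY}.

For the KdV equation the first question is settled. Drinfeld and Sokolov \cite{DS1} constructed its Miura type transformations from homogeneous spaces. The remaining ones are obtained by introducing a potential, and by a result of Khabirov the order never exceeds $3$ (see \cite{Igonin}). Igonin \cite{Igonin} gave a Lie algebraic criterion for scalar equations. For systems he obtained a sufficient condition, which covers substitutions of first order in all new fields but one. The difficulty is that a system with two or more components has invertible differential substitutions of arbitrarily high order. Hence the order of the formulas defining the new fields is not known in advance.

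The present paper overcomes this difficulty for the Boussinesq equation. Theorem 1 decides which homogeneous spaces give Miura type transformations, for the scalar spectral problem of any order $N$, and finds their maximal order. Theorem 2 shows that for the Boussinesq equation there are no other transformations, apart from potentials. Neither theorem assumes anything about the order or the form of the modified system. As an application, the Taylor series of \cite{Pavlov} has no fourth step, and we construct multi-parametric families of maximal order. Theorem 3 answers the last question of \cite{Pavlov} in the negative.

All our considerations are local and complex analytic, near generic points, and nothing depends explicitly on $x$ or $t$. Let $u$ satisfy an $s$-component evolution system. A \textit{covering of order} $d$ is a compatible system
\begin{equation}
w_x=A,\qquad w_t=B \label{cov}
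\end{equation}
for $d$ new unknowns, where $A$ and $B$ depend on $w$ and on finitely many $x$-derivatives of $u$. We identify coverings related by an invertible change of $w$, which may involve these derivatives. A covering is a \textit{Miura type transformation} if there are $s$ functions $y$ of $w,u,u_x,\dots$ such that $y,y_x,y_{xx},\dots$ are independent and $w$, $u$ can be expressed through them. Then $y$ satisfies an evolution system, and $u=\Phi(y,y_x,\dots)$.

Conversely, every substitution $u=\Phi$ between $s$-component systems that imposes no ordinary differential equation on $u$ arises in this way. Indeed, if $\Phi$ involves $r$ derivatives, then $u,u_x,\dots$ are completed to a coordinate system by at most $sr$ functions $w$. Thus the order $d$ is the number of constants in the preimage of a solution. It is not changed by invertible differential substitutions.

Our method rests on the following observation. The existence of $y$ is the property called flatness in control theory \cite{FLMR}. The admissible velocities of a flat system form a ruled manifold \cite{Rouchon,Sluis}; the argument goes back to Hilbert \cite{Hilbert}. For a spectral problem these velocities form a linear image of the hypersurface $\alpha_0\alpha_1\cdots\alpha_{N-1}=1$, which contains no straight lines. So the linear map must have a kernel. This condition turns out to be sufficient as well.

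\section{The \textit{spectral} Miura type transformations}

As in \cite{Pavlov}, we take the Boussinesq equation in the form
\begin{equation}
u_t=\eta_x,\qquad \eta_t=\partial_x\Big[-\frac13u_{xx}+\frac23u^2\Big]. \label{bq}
\end{equation}
Its Lax pair, with $\lambda$ in place of the $\lambda^3$ used there, is
\begin{equation}
\psi_{xxx}=u\psi_x+\Big(\lambda+\frac12\eta+\frac12u_x\Big)\psi,\qquad \psi_t=\psi_{xx}-\frac23u\psi. \label{lax}
\end{equation}
More generally, let $N\ge2$ and $\g=\mathfrak{sl}_N(\C)[\lambda]$. Put
\[
e_0=\lambda E_{N1},\qquad e_j=E_{j,j+1}\quad(1\le j<N),\qquad \Lambda=e_0+\dots+e_{N-1}.
\]
Any flow of the Gelfand--Dickey hierarchy of order $N$ has a Lax pair $\Psi_x=(\Lambda+q)\Psi$, $\Psi_t=V\Psi$. Here $\Psi=(\psi,\psi_x,\dots)^T$, the matrix $V$ takes values in $\g$, and $q=\sum_{j<N}u^jE_{Nj}$ contains the fields.

We grade $\g$ by $\deg\lambda^mE_{ij}=j-i+Nm$. The elements of degree at most $0$ form the algebra $\bb$ of constant lower triangular matrices, and those of degree $1$ are spanned by the $e_j$. Together they generate $\g$. Set
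\[
\g_{\le1}=\bb+\langle e_0,\dots,e_{N-1}\rangle,\qquad \dim\g_{\le1}=\tfrac12N(N+3)-1 .
\]

Let $\g$ act transitively by vector fields $X(w)$ on a connected manifold $M$ of dimension $d$. The sign convention is that of the linear fields $X(\Psi)=X\Psi$. Then
\begin{equation}
w_x=(\Lambda+q)(w),\qquad w_t=V(w) \label{spec}
\end{equation}
is a covering of order $d$, which we call \textit{spectral}. For instance, MB$_3$ corresponds to the flag manifold. The systems MB, TwMB and ThrMB correspond to the projective plane over $\C[\lambda]/(\lambda^m)$ for $m=1,2,3$.

\medskip
\textbf{Theorem 1}: \textit{Covering \eqref{spec} is a Miura type transformation if and only if the stabilizer of every point of $M$ contains a nonzero element of $\g_{\le1}$. This is always so for $d\le\frac12N(N+3)-2$, and never so for $d>N^2-1$. The order $N^2-1$ is attained.}
\medskip

Thus, for the Boussinesq equation, every homogeneous space of dimension at most $7$ gives a modified equation. In dimension $8$ one determinant of size $8$ must vanish identically. Higher dimensions give nothing.

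The proof uses a form of the standard linearization of control systems \cite{JR}. Consider an underdetermined system of ordinary differential equations in $x$, with total derivative $D$. Let $\Omega_0\subset\Omega_1\subset\cdots$ be modules of $1$-forms that exhaust all $1$-forms, each spanned by the differentials of finitely many functions. We call this filtration \textit{regular} if $D\Omega_k\subset\Omega_{k+1}$ and if, for $k\ge1$, the conditions $\theta,D\theta\in\Omega_k$ imply $\theta\in\Omega_{k-1}$.

\medskip
\textbf{Lemma 1}: \textit{Let a regular filtration be given.}

(i) \textit{Let $dz$ be a basis of $\Omega_0$, and let $v$ be a maximal set of components of $z_x$ independent modulo $z$. Then there are functions $y$ such that $z$, $D^kv$, $D^ky$ $(k\ge0)$ are coordinates. Hence the system is determined, up to isomorphism, by the equation $z_x=f(z,v)$ and the number of arbitrary functions in its general solution.}

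(ii) \textit{Let a local group of transformations of solutions, possibly depending on functions of $x$, preserve each $\Omega_k$. Then the differentials of its invariants that lie in $\Omega_k$ form a regular filtration of the quotient system.}
\medskip

\textbf{Proof}. (i) For $k\ge1$ the operator $D$ induces injective linear maps $\Omega_k/\Omega_{k-1}\to\Omega_{k+1}/\Omega_k$. Complete $dv$ to a basis of $\Omega_1/\Omega_0$ by differentials of functions. Apply $D$, complete the result to a basis of $\Omega_2/\Omega_1$, and so on. The added functions are $y$. Together with $v$ they are as many as the arbitrary functions, so only finitely many are added.

(ii) By the Frobenius theorem, the forms in $\Omega_k$ that annihilate the orbits are spanned by differentials of invariants. The derivative of an invariant is an invariant. Both conditions of regularity are therefore inherited. \qed
\medskip

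\textbf{Proof of Theorem 1}. Let $\mathcal B$ be the local group of $\bb$, and let $z$ be a complete set of its invariants on $M$. Choose a point $w_0(z)$ on each orbit, and write $\bar e_j=dz(e_j(w_0))$. For $b\in\mathcal B$ we have $b^{-1}\Lambda b\equiv\sum\alpha_je_j$ modulo $\bb$, where the $\alpha_j$ are the cyclic ratios of the diagonal entries of $b$. Since $q\in\bb$, at the point $w=bw_0$ equation \eqref{spec} gives
\begin{equation}
z_x=\alpha_0\bar e_0+\dots+\alpha_{N-1}\bar e_{N-1},\qquad \alpha_0\alpha_1\cdots\alpha_{N-1}=1. \label{vel}
\end{equation}
Locally the $\alpha_j$ take all values with product $1$.

\textit{Necessity.} If the condition fails at one point, it fails on a dense open set. There the vectors $\bar e_j$ are linearly independent. Suppose that $w$ consists of independent functions of $y,y_x,\dots$. Let $y^{(r)}$ be the highest derivative of some component of $y$ on which $z$ depends. Vary $y^{(r+1)}$ alone. Then $z$ stays fixed and $z_x$ moves along a straight line. So the $\alpha_j$ are affine functions of $y^{(r+1)}$, not all constant, with product $1$. This is impossible.

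\textit{The bound.} Assume now that the condition holds. Near a generic point the vector fields of $\g_{\le1}$ satisfy a nontrivial linear relation with analytic coefficients. Suppose that its highest component $\xi$ has degree at most $0$. Commuting the relation with $\Lambda$, we get a relation with highest component $\pm[\Lambda,\xi]$. This is nonzero, because $\ad\Lambda$ is injective on $\bb$. After several such steps we obtain
\begin{equation}
c_0(w)e_0(w)+\dots+c_{N-1}(w)e_{N-1}(w)\in\bb(w),\qquad c_i\ne0\ \text{ for some } i. \label{rel}
\end{equation}
Put $\pp=\mathfrak{sl}_N$ if $i=0$. Otherwise let $\pp$ be the algebra of traceless block matrices
\begin{equation}
\begin{pmatrix}G_1&0\\ G_3+\lambda G_4&G_2\end{pmatrix}, \label{par}
\end{equation}
with constant $G_k$ and diagonal blocks of sizes $i$ and $N-i$. In both cases $\dim\pp=N^2-1$, and $\pp$ contains $\bb$ and all $e_j$ with $j\ne i$. The distribution spanned by $\pp$ is involutive, and by \eqref{rel} it contains $e_i$. Hence it contains all fields of $\g$. So $\pp$ is locally transitive and $d\le N^2-1$.

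\textit{Sufficiency.} We show that \eqref{spec} and a system of differential invariants of curves reduce to the same equation for $z$.

First let $q$ in the $x$-part of \eqref{spec} run over all of $\bb$. Let $\Omega_0$ be spanned by $dz$, let $\Omega_1$ be spanned by $dw$, and let $\Omega_k$ be spanned by $dw,dq,\dots,dq^{(k-2)}$. A form $\theta\in\Omega_1$ has $D\theta\in\Omega_1$ exactly when it annihilates the fields of $\bb$. So this filtration is regular. It is preserved by the gauge transformations
\[
w\mapsto nw,\qquad \Lambda+q\mapsto n(\Lambda+q)n^{-1}+n_xn^{-1},
\]
where $n(x)$ is lower unitriangular, and these fix $z$. By \cite{DS2}, exactly one such $n$ brings $q$ to the form $\sum u^jE_{Nj}$, and it is a differential polynomial in $q$. Hence the quotient system is the $x$-part of \eqref{spec}. By Lemma 1 it is determined by \eqref{vel} and the number $N-1$.

Relation \eqref{rel} gives $\sum c_j\bar e_j=0$. At a generic point of the hypersurface $\prod\alpha_j=1$ we have $\sum c_j/\alpha_j\ne0$, so the vector $c$ is transversal to it. Therefore the velocities \eqref{vel} fill an open subset of the span of the $\bar e_j$. Thus \eqref{vel} is locally the equation
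\begin{equation}
z_x\in\langle\bar e_j:\ j\ne i\rangle. \label{distr}
\end{equation}

Next, write $M=\mathcal P/\mathcal H$ locally, where $\mathcal P$ is the group of $\pp$. Then $z$ are coordinates on $\mathcal F/\mathcal H$, where $\mathcal F=\mathcal B\backslash\mathcal P$. Distribution \eqref{distr} is the projection of the $\mathcal H$-invariant distribution $\mathcal C$ on $\mathcal F$ spanned by the $e_j$, $j\ne i$. Consider the homomorphism $\pp\to\mathfrak{sl}_N$ that is the identity for $i=0$ and otherwise sends \eqref{par} to
\[
\begin{pmatrix}G_2&G_4\\0&G_1\end{pmatrix}.
\]
The preimage of the lower triangular matrices is $\bb$, and the $e_j$ with $j\ne i$ go to the matrices $E_{k,k+1}$. So $\mathcal F$ is an open part of the flag manifold. The integral curves of $\mathcal C$ are the flags, spanned by rows $g_1,\dots,g_N$, with $(g_k)_x\in\langle g_1,\dots,g_{k+1}\rangle$. A generic one is the osculating flag of the curve $[g_1(x)]$ in $\mathbb P^{N-1}$, and $\mathcal H$ acts on this curve by projective transformations.

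Let $\mathcal J$ be the system of these integral curves. It has two regular $\mathcal H$-invariant filtrations. The first is by the number of derivatives of the flag. By Lemma 1 it shows that $\mathcal J/\mathcal H$ is determined by \eqref{distr} and the number $N-1$. Hence $\mathcal J/\mathcal H$ is isomorphic to the $x$-part of \eqref{spec}. The second starts with $\Omega_0=0$ and is by the number of derivatives of the point $[g_1]$. By Lemma 1 it shows that $\mathcal J/\mathcal H$ has coordinates $y,y_x,\dots$, which is a classical property of differential invariants of curves \cite{Olver}. Thus \eqref{spec} is a Miura type transformation.

\textit{The remaining claims.} If $d<\dim\g_{\le1}$, the condition holds automatically. Finally, fix any constant $N\times N$ matrix $J$. Let $\lambda^mX$ act on $M=PGL_N$ by $\Psi\mapsto X\Psi J^m$. Then $e_0(\Psi)=(E_{N1}\Psi J\Psi^{-1})\Psi$. The matrix in parentheses is zero outside its last row, so it lies in $\bb$ modulo scalars. Hence the condition holds, with $d=N^2-1$. \qed
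\medskip

\textbf{Remark 1}: The proof of necessity used only that $w$ consists of independent functions of $y,y_x,\dots$. So if a Miura type transformation projects onto a spectral covering, then that covering is itself a Miura type transformation.

\section{The \textit{maximal} Miura type transformations}

From now on $N=3$. We first write out the last example. The first row $\psi$ of $\Psi$ satisfies \eqref{lax} with $\lambda\psi$ replaced by $\psi J$. Put $\psi=\phi F$, where $F=(1,f,g)$, and $a=\phi_x/\phi$. We get $F_t=F_{xx}+2aF_x$ and
\[
F_{xxx}+3aF_{xx}+(3a_x+3a^2-u)F_x+\Big(a_{xx}+3aa_x+a^3-ua-\frac{\eta+u_x}2\Big)F=FJ.
\]
Denote the determinant of three rows by $|\cdot,\cdot,\cdot|$, and let $W=f_xg_{xx}-g_xf_{xx}$. Cramer's rule yields the modified Boussinesq equation
\begin{equation}
f_t=f_{xx}+2af_x,\qquad g_t=g_{xx}+2ag_x,\qquad a=\frac{|F,F_x,FJ|-W_x}{3W}, \label{max}
\end{equation}
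and the Miura type transformation of order $8$
\begin{align*}
u&=3(a_x+a^2)+\frac{|F,F_{xxx}-FJ,F_{xx}|}{W},\\
\eta&=2\big(a_{xx}+3aa_x+a^3-ua-(FJ)_1\big)-u_x .
\end{align*}
For $J=0$ this is the known $PGL_3$-invariant form of the Boussinesq equation (see \cite{NPZZ}). For $FJ=(0,1,f)$ put $b=f_x$ and $c=g_x-ff_x$. Then $W=bc_x-cb_x+b^3$ and $|F,F_x,FJ|=-c$, so $b$ and $c$ satisfy ThrMB. For $J=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$ we have
\[
|F,F_x,FJ|=(\lambda_3-\lambda_1)gf_x-(\lambda_2-\lambda_1)fg_x .
\]
In this case $f_x/f$ and $g_x/g$ satisfy a conservative system, the multi-parametric analogue of ThrMB. No fourth parameter can be added in this way.

\medskip
\textbf{Corollary 1}: \textit{Let $\pi(\lambda)$ be a polynomial of degree $m$. The covering formed by $\psi_x/\psi$ and its derivative, taken modulo $\pi(\lambda)$, is a Miura type transformation if and only if $m\le3$. In particular, four Taylor coefficients of $\psi_x/\psi$ do not define a modified equation in any choice of field variables.}
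\medskip

\textbf{Proof}. Here $M$ is the projective plane over $\mathcal R=\C[\lambda]/(\pi)$, and $d=2m$. By Theorem 1 only $m=4$ needs attention. Let $X=(x_{ij})+c_0\lambda E_{31}$, with $x_{13}=0$, fix the point $(1,s_1,s_2)$. The first row shows that the eigenvalue is $x_{11}+x_{12}s_1$. The other rows give
\begin{align*}
x_{21}+(x_{22}-x_{11})s_1+x_{23}s_2&=x_{12}s_1^2,\\
x_{31}+c_0\lambda+x_{32}s_1+(x_{33}-x_{11})s_2&=x_{12}s_1s_2 .
\end{align*}
The elements $1,s_1,s_2,s_1^2$ form a basis of $\mathcal R$ for $(s_1,s_2)=(\lambda,\lambda^3)$. The elements $1,\lambda,s_1,s_2$ do so for $(s_1,s_2)=(\lambda^2,\lambda^3)$. Hence both are bases at a generic point. The two equations then force $X$ to be scalar, so $X=0$. \qed
\medskip

Further transformations of maximal order come from classical $r$-matrices.

\medskip
\textbf{Corollary 2}: \textit{Let $\rho$ be an operator on $\mathfrak{sl}_3$ that is skew-symmetric for the trace form and satisfies, with a constant $\varepsilon$, the Yang--Baxter equation}
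\[
[\rho X,\rho Y]-\rho([\rho X,Y]+[X,\rho Y])=-\varepsilon[X,Y].
\]
\textit{Then the homogeneous space with stabilizer}
\[
\mathfrak k=\{\lambda X-\rho X:\ X\in\mathfrak{sl}_3\}+(\lambda^2-\varepsilon)\g
\]
\textit{defines a Miura type transformation of order $8$.}
\medskip

\textbf{Proof}. The Yang--Baxter equation says that $\mathfrak k$ is a subalgebra; this is the usual construction of the double \cite{STS}. It is complementary to $\mathfrak{sl}_3$, so $d=8$ and $SL_3$ is locally transitive. The stabilizers of nearby points have the same form, with conjugate operators $\rho$, which are again skew-symmetric. Now $\operatorname{tr}(E_{31}\,\rho E_{31})=0$ means that the $(1,3)$ entry of $\rho E_{31}$ vanishes. Hence $\lambda E_{31}-\rho E_{31}$ lies in $\g_{\le1}$, and Theorem 1 applies. \qed

\section{The \textit{general} Miura type transformations}

We say that a \textit{potential} is adjoined to a covering if one adds an unknown $\sigma$ with $\sigma_x=h_1$, $\sigma_t=\mu\sigma+h_2$. Here $h_1$, $h_2$ are functions on the covering and $\mu$ is a constant. Thus $e^{-\mu t}\sigma$ is the potential of a conservation law.

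\medskip
\textbf{Theorem 2}: \textit{Every Miura type transformation for the Boussinesq equation \eqref{bq} is obtained from a spectral Miura type transformation, of order at most $8$, by adjoining finitely many potentials.}
\medskip

Write $u_k$, $\eta_k$ for the $x$-derivatives, and let $D=D_x+A$ and $T=D_t+B$ be the total derivatives on covering \eqref{cov}. A \textit{vertical symmetry} is a vector field that annihilates all $u_k$, $\eta_k$ and commutes with $D$. The next two lemmas describe the coverings without such fields. They follow the prolongation method \cite{WE} and its extension to arbitrary jet order, developed for scalar equations in \cite{Igonin2,IM}. Put $\kappa=i/\sqrt3$.

\medskip
\textbf{Lemma 2}: \textit{Suppose that a covering of \eqref{bq} has no nonzero vertical symmetries. Then $w$ can be chosen so that $A=E+uX+\eta Z$, where the vector fields $E,X,Z$ depend only on $w$ and $[X,Z]=[Z,[E,Z]]=0$.}
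\medskip

\textbf{Proof}. For large $k$ put $U_k=\partial/\partial u_k$ and $V_k=\partial/\partial\eta_{k-1}$. Extend them to all integers $k$ by $U_{k-1}=[U_k,D]$ and $V_{k-1}=[V_k,D]$. Then $U_k(u_l)=V_{k+1}(\eta_l)=\delta_{kl}$ and $U_k(\eta_l)=V_k(u_l)=0$. The fields $P_k^\pm=U_k\pm\kappa V_k$ satisfy
\begin{equation}
[P^\pm_k,T]=\pm\kappa P^\pm_{k-2}+\frac43\sum_{l\ge0}\binom{k+l}{l}u_lV_{k+l}. \label{PT}
\end{equation}
For large $k$ this is read off from \eqref{bq}. It passes from $k$ to $k-1$ on commuting with $D$.

Fix two signs $\sigma,\tau$. We call $C_{ij}=[P^\sigma_i,P^\tau_j]$ a bracket of \textit{level} $i+j$. It annihilates all $u_l$, $\eta_l$, and
\begin{equation}
[C_{ij},D]=C_{i-1,j}+C_{i,j-1}. \label{CD}
\end{equation}
The brackets vanish when both $i$ and $j$ are large. By \eqref{CD}, all brackets of sufficiently high level therefore vanish. For $i+j\ge0$ formula \eqref{PT} gives
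\begin{equation}
[C_{ij},T]=\kappa(\sigma C_{i-2,j}+\tau C_{i,j-2})+\cdots, \label{CT}
\end{equation}
where the dots denote a combination of brackets of level at least $i+j$. Indeed, the terms in which $u_l$ is differentiated are multiples of $V_{i+j}$. They cancel if $i,j\ge0$, since $\binom{i+j}{i}=\binom{i+j}{j}$. They vanish if $i\ge0>j$, since then $\binom{i+j}{i}=0$, and likewise if $j\ge0>i$.

Let $n$ be the highest level with a nonzero bracket, and suppose that $n\ge-1$. By \eqref{CD} at level $n+1$, we have $C_{ij}=(-1)^iK$ for $i+j=n$, where $K$ depends only on the signs. By \eqref{CT} at level $n+2$, we have $(\sigma+\tau)K=0$. It remains to consider $\sigma=-\tau$. Then \eqref{CT} at level $n+1$ gives $C_{i-2,j}=C_{i,j-2}$ for $i+j=n+1$. By \eqref{CD} this means that
\[
0=[C_{i-1,j}-C_{i,j-1},D]=2(-1)^{i-1}[K,D].
\]
So $K$ is a vertical symmetry, and $K=0$. This contradiction shows that all brackets of level at least $-1$ vanish.

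In particular, the fields $U_k$ and $V_{k+1}$ with $k\ge0$ commute. Take their common first integrals as $w$. Then $U_k=\partial/\partial u_k$ and $V_{k+1}=\partial/\partial\eta_k$ for all $k\ge0$. The recursion now shows that $A$ depends only on $w,u,\eta$, and that $A_u=U_{-1}$, $A_\eta=V_0$. The brackets $[U_0,U_{-1}]$, $[U_0,V_0]$, $[V_1,V_0]$ are the second derivatives of $A$, so $A=E+uX+\eta Z$. Finally, $[U_{-1},V_0]=0$ and $[V_0,V_{-1}]=0$ are the two stated relations. \qed
\medskip

\textbf{Lemma 3}: \textit{A covering as in Lemma $2$ has the form \eqref{spec} for some action of $\mathfrak{sl}_3[\lambda]$.}
\medskip

\textbf{Proof}. We now take commutators of fields on the fibre with the opposite sign, as for matrices. The compatibility condition is then $D_tA-D_xB+[A,B]=0$. A prime denotes $\ad E$, and $X_k$, $Z_k$ denote the $k$th such derivatives. We shall use repeatedly that a field commuting with $E,X,Z$ is a vertical symmetry, and hence is zero.

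By Lemma 2, $[X,Z]=[Z,Z_1]=0$. Comparing the coefficients of the derivatives of $u$ and $\eta$, we find
\[
B=\eta X-\frac13(u_2Z+u_1Z_1)+R,\qquad R=Y-\frac u3Z_2+u^2\Big(\frac23Z-\frac16[X,Z_1]\Big),
\]
where $Y$ depends only on $w$. The remaining conditions are $X_1+[Z,R]=0$ and $[E+uX,R]=0$. They imply
\begin{gather*}
[E,Y]=0,\qquad [Y,Z]=X_1,\qquad [Y,X]=-\tfrac13Z_3,\\
[X_1,Z_1]+3[X,Z_2]=4Z_1,\qquad [X,[X,Z_1]]=0 .
\end{gather*}
Thus the derivation $\delta=\ad Y$ acts by $\delta Z_k=X_{k+1}$ and $\delta X_k=-\frac13Z_{k+3}$.

From $[X,Z]''=0$ and $\delta[Z,Z_1]=0$ we get $3[X_1,Z_1]+[X,Z_2]=0$. Hence
\begin{equation}
[X_1,Z_1]=-\tfrac12Z_1,\qquad [X,Z_2]=\tfrac32Z_1. \label{r1}
\end{equation}
Now $Z-[X,Z_1]$ commutes with $E,X,Z$, so $[X,Z_1]=Z=[Z,X_1]$. Next, $[Z,Z_2]=[Z,Z_1]'=0$. The relations $[Z,Z_2]'=0$ and $\delta[X,Z]=0$ give $[Z_1,Z_2]=3[X,X_1]$. Applying $\delta$ to $[X,Z_1]=Z$, we then get $2[X,X_1]'=X_1$. So $X-2[X,X_1]$ commutes with $E$. It also commutes with $Z$ and $X$, because $[Z,[X,X_1]]=[X,Z]=0$ and $[X,[Z_1,Z_2]]=[Z,Z_2]=0$. Therefore
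\begin{equation}
[X,X_1]=\tfrac12X,\qquad [Z_1,Z_2]=\tfrac32X. \label{r2}
\end{equation}
Apply $\delta$ to both relations \eqref{r2} and to the first relation \eqref{r1}:
\begin{gather*}
[X,Z_4]=[X_1,Z_3]+\tfrac12Z_3,\qquad [X_3,Z_1]=[X_2,Z_2]+\tfrac12Z_3,\\
[Z_1,Z_4]=-3[X_1,X_2]-\tfrac32X_2 .
\end{gather*}
Substitute these in the second derivatives of both relations \eqref{r1} and of the second relation \eqref{r2}:
\begin{equation}
\begin{gathered}
3[X_2,Z_2]+[X_1,Z_3]=-Z_3,\qquad [X_2,Z_2]+3[X_1,Z_3]=Z_3,\\
[Z_2,Z_3]-3[X_1,X_2]=3X_2 .
\end{gathered} \label{r3}
\end{equation}
In particular, $[X_1,Z_2]'=0$ and $[X_1,Z_3]=\frac12Z_3$.

Put $\xi=\ad X_1$, $\zeta=\ad Z_2$ and
\[
f_1=X+Z_1,\quad f_2=X-Z_1,\quad h_1=X_1+Z_2,\quad h_2=X_1-Z_2 .
\]
By \eqref{r1} and \eqref{r2}, the fields $f_1,f_2$ are joint eigenvectors of $(\xi,\zeta)$ with weights $-\gamma_1,-\gamma_2$, where $\gamma_{1,2}=(\frac12,\pm\frac32)$. Their commutator $[f_2,f_1]=2Z$ commutes with both of them. It follows that $[X_1,Z_2]$ commutes with $E,X,Z$. So it vanishes, and $\xi$ commutes with $\zeta$.

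Since $X_2=-\xi E$ and $Z_3=-\zeta E$, relations \eqref{r3} give
\[
(2\xi-1)\zeta E=0,\qquad (3\xi^2+3\xi-\zeta^2)E=0 .
\]
These two conics meet in four distinct points: $0$, $\gamma_1$, $\gamma_2$ and $\gamma_0=-\gamma_1-\gamma_2$. Hence $E=e_*+e_0+e_1+e_2$, where $e_*$ has weight $0$ and $e_j$ has weight $\gamma_j$. Splitting $[E,f_j]=h_j$ by weights, we obtain
\[
[e_k,f_j]=\delta_{kj}h_j,\qquad [e_*,f_j]=0 .
\]

The formulas for $\delta X_1$ and $\delta Z_2$ can be written as
\begin{equation}
\xi Y=-\tfrac13[E,\zeta E],\qquad \zeta Y=[E,\xi E]. \label{Y}
\end{equation}
Their compatibility gives $0=[E,(\xi^2+\frac13\zeta^2)E]=-[E,e_*]$. So $e_*$ commutes with $E,X,Z$, and $e_*=0$. Now $[e_0,e_1]+[e_1,e_2]+[e_2,e_0]$ also solves \eqref{Y}, so it differs from $Y$ by an element of weight $0$. The components of weight $2\gamma_j+\gamma_k$ in $[E,Y]=0$ are then the Serre relations
\[
(\ad e_j)^2e_k=0\qquad(j\ne k).
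\]

By the Gabber--Kac theorem \cite[Theorems 7.4 and 9.11]{Kac}, these are defining relations for the part of $\mathfrak{sl}_3[\lambda]$ of positive degree. Consider the abstract Lie algebra with generators $e_k,f_j,h_j$ and the relations just found among them. It is spanned by $f_1,f_2,[f_1,f_2],h_1,h_2$ and the subalgebra generated by the $e_k$. Hence it is $\mathfrak{sl}_3[\lambda]$, with $f_1=E_{21}$ and $f_2=E_{32}$. We have obtained an action for which
\[
A=\Lambda+\frac u2(E_{21}+E_{32})+\frac\eta2E_{31}.
\]
This is the first equation \eqref{lax} for the vector $(\psi,\psi_x,\psi_{xx}-\frac12u\psi)^T$. A gauge transformation brings it to the form \eqref{spec}; the constant part of this transformation can be absorbed in the action. Finally, $B$ and the $t$-part of \eqref{spec} are both compatible with $D$. Their difference is a vertical symmetry, so they coincide. \qed
\medskip

\textbf{Proof of Theorem 2}. The functions on a Miura type transformation are functions of $y,y_x,\dots$. So $Df=0$ holds only for constants. Consequently, vertical symmetries that are linearly dependent over functions are dependent over constants: commute a shortest relation with $D$. Thus they form a finite-dimensional space, which is preserved by $\ad T$.

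If this space is nonzero on some open set, take $K\ne0$ in it with $[K,T]=\mu K$. Choose $w$ so that $K=\partial/\partial w_d$. Then the first $d-1$ equations \eqref{cov} form a covering, and $w_d$ is a potential over it. Repeating this step, we reach a covering without vertical symmetries. Its coordinates are still independent functions of $y,y_x,\dots$.

By Lemmas 2 and 3 this covering comes from an action of $\mathfrak{sl}_3[\lambda]$. The action is transitive at generic points, since an invariant would satisfy $Df=0$. By Remark 1 and Theorem 1 the covering is a Miura type transformation of order at most $8$. \qed

\section{The \textit{second order} modified equations}

It was proposed in \cite{Pavlov} to prove that invertible differential substitutions bring all seven modified equations to the form
\begin{equation}
p_t=\nu p_{xx}+F(p,q,p_x,q_x),\qquad q_t=-\nu q_{xx}+G(p,q,p_x,q_x). \label{nls}
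\end{equation}
These are the systems of nonlinear Schr\"odinger type studied in \cite{MSY}. The constant $\nu\ne0$ allows for a rescaling of $t$. The order of the transformation is an obstruction.

\medskip
\textbf{Theorem 3}: \textit{A Miura type transformation from a system \eqref{nls} to the Boussinesq equation has order $0$, $1$, $2$, $3$ or $5$. The equations} MB, MB$_3$, ThrMB$_2$ \textit{are equivalent to systems \eqref{nls}. The equations} TwMB, MB$_1$, MB$_2$, ThrMB \textit{are not.}
\medskip

\textbf{Proof}. The functions $\theta^\pm=\eta\pm\kappa u_x$ satisfy
\begin{equation}
(T\mp\kappa D^2)\theta^\pm=\tfrac43uu_x. \label{theta}
\end{equation}
Let $m$ and $n$ be their orders as functions of the derivatives $p_j,q_j$. Changing the sign of $\kappa$ if necessary, we assume $m\ge n$. Then $u$ has order at most $m-1$. The functions $u$, $D^j\theta^\pm$ are independent and form a coordinate system equivalent to $u_j,\eta_j$. Counting those of bounded order gives $d\le m+n-1$. So $d\le3$ if $m\le2$, and we may assume $m\ge3$.

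Compare the terms of order $m+2$ in \eqref{theta}. After interchanging $p$ and $q$ if necessary, we find that $\nu=\kappa$, that $\theta^+$ depends on $p_m$ but not on $q_m$, and that $\theta^-$ does not depend on $p_m$. Hence $c=\partial u/\partial p_{m-1}\ne0$.

Write $y^+=p$ and $y^-=q$. To a function $f$ assign the polynomials
\[
f^\sigma(k)=\sum_j\frac{\partial f}{\partial y^\sigma_j}k^j,\qquad
f^{\sigma\tau}(k,l)=\sum_{i,j}\frac{\partial^2f}{\partial y^\sigma_i\partial y^\tau_j}k^il^j .
\]
Let $\Delta(f)$ be the highest total degree of the $f^{\sigma\tau}$. The chain rule gives $(Df)^{\sigma\tau}=(k+l+D)f^{\sigma\tau}$. It also gives
\[
(Tf)^{\sigma\tau}=\kappa(\sigma k^2+\tau l^2)f^{\sigma\tau}+\cdots,
\]
where the omitted terms have degree at most $\max(\Delta(f)+1,\operatorname{ord}f+2)$. Here we use that $F$ and $G$ have order at most one. Put $\Delta=\max\Delta(\theta^\pm)$, so that $\Delta(u)\le\Delta-1$. Then \eqref{theta} yields
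\begin{equation}
\kappa\big[\sigma k^2+\tau l^2\mp(k+l)^2\big](\theta^\pm)^{\sigma\tau}=\tfrac43(k+l)u^\sigma(k)u^\tau(l)+\cdots. \label{hess}
\end{equation}
The terms omitted here have degree at most
\[
\max\big(\Delta(\theta^\pm)+1,\ \operatorname{ord}\theta^\pm+2,\ 2m-2,\ \Delta\big).
\]
The square bracket is a nonzero quadratic form. Hence $\Delta+2\le\max(2m-1,m+2)=2m-1$.

Suppose that $n+2<2m-1$. Take the lower sign in \eqref{hess} and $\sigma=\tau=+$. The omitted terms have degree at most $2m-2$. So the terms of degree $2m-1$ show that $k^2+kl+l^2$ divides $c^2(k+l)(kl)^{m-1}$, which is false.

Therefore $2m-1\le n+2\le m+2$, that is, $m=n=3$. In this case $\theta^+$ and $\theta^-$ can be solved for $p_3$ and $q_3$. So $D^j\theta^\pm$ and the six functions $p_i,q_i$ with $i\le2$ are coordinates. Since $u$ is independent of the $D^j\theta^\pm$, we get $d=5$.

The transformations for TwMB, MB$_1$ and MB$_2$ are inverted by solving two ordinary differential equations of second order, so $d=4$. For ThrMB there are three such equations, so $d=6$. Hence none of these four systems is equivalent to \eqref{nls}.

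It remains to treat the other three. The equation MB is
\[
a_t=\partial_x[a_x+a^2-\tfrac23u],\qquad u_t=\partial_x[2a_{xx}+6aa_x+2a^3-2au-u_x].
\]
The substitution $u=v+\frac32(1-\kappa)a_x+\frac32a^2$ turns it into
\[
a_t=\kappa a_{xx}-\tfrac23v_x,\qquad v_t=-\kappa v_{xx}+3\kappa a_x^2-(3a^2+2v)a_x .
\]
In MB$_3$, written in \cite{Pavlov} for the fields $a,\bar a$, the matrix of second derivatives is constant with eigenvalues $\pm\kappa$. So a linear change suffices.

The equation ThrMB$_2$ has fields $b$ and $s=\bar a-a$. It reads
\[
b_t=\partial_x[b_x+2ab],\qquad s_t=\partial_x[s(s+2a)+(s+2a)_x],
\]
where $3a(b_x-sb)=1-b_{xx}+(s_x+s^2)b$. (The factor $3$ is missing in \cite{Pavlov}.) Pass to the fields $b$ and $\tilde b=b_x-sb$. Then $\bar a-a=(b_x-\tilde b)/b$ and $2a+\bar a=(1-\tilde b_x)/\tilde b$, and
\[
b_t=(a_x+\bar a_x+\bar a^2-a^2)b+1-a\tilde b,\qquad \tilde b_t=(\bar a_x+2a\bar a+\bar a^2)\tilde b-\bar a .
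\]
For $\ln b$ and $\ln\tilde b$ the matrix of second derivatives is $\frac13\left(\begin{smallmatrix}1&-2\\2&-1\end{smallmatrix}\right)$. Its eigenvalues are again $\pm\kappa$. \qed

\section{Concluding remarks}

We have described the Miura type transformations for the Boussinesq equation up to potentials. The bound $8$ plays the role that the bound $3$ plays for the KdV equation, and both are cases of the bound $N^2-1$ in Theorem 1.

Several questions remain. Theorem 2 does not say which potentials can be adjoined so that the result is again an evolution system. For this reason it does not bound the order when potentials are counted. The eight-dimensional spaces are characterized by Theorem 1, but we have not listed them. For $N>3$ we have treated only spectral coverings, and the analogue of Theorem 2 is not proved. Transformations that change the independent variables were not considered.

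\end{document}
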